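\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\numberwithin{equation}{section}

\newtheorem*{mt}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Dim}{Dim}
\DeclareMathOperator{\supp}{supp}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\iD}{\mathcal{D}}
\newcommand{\iG}{\mathcal{G}}
\newcommand{\iP}{\mathcal{P}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[Packing dimension of Gaussian fields with drift: a short proof]{A short proof of Balka's formula for the packing dimension of Gaussian random fields with drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

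\begin{abstract}
Let $X\colon \R^n\to\R^d$ be a continuous, centered Gaussian random field with independent coordinates, and let $f$ be a Borel drift. Under a weak regularity condition, Balka found the almost sure packing dimension of the image and of the graph of $X+f$ over an analytic set. We give a short, self-contained proof of this theorem in its full generality.

The hard step of the original proof describes the packing dimension of a measure by a product kernel, using growth estimates for the mass of rectangles and a multidimensional integration by parts. We replace all of this by one exchange of the order of integration and a harmonic sum.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Main Theorem}
We write $\Dim$ for packing dimension and $B(x,r)$ for the closed ball with center $x$ and radius $r$. Given a non-empty $A\subset\R^n$, let $\iP_c(A)$ consist of the Borel probability measures whose support is a compact subset of $A$. The image of a measure $\mu$ under a Borel map $h$ is $\mu_h=\mu\circ h^{-1}$. A random map $Z\colon\R^n\to\R^m$ is \emph{jointly measurable} if $Z(t,\omega)$ is a measurable function of the pair $(t,\omega)$. The definitions and the two theorems of this subsection come from Balka~\cite{B}.

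\begin{definition}\label{d:Z}
For a jointly measurable $Z\colon\R^n\to\R^m$ and $\mu\in\iP_c(\R^n)$ put
\[
\Dim_Z\mu=\sup\Big\{\gamma:\ \liminf_{r\to0+}r^{-\gamma}\,\E\,\mu_Z(B(Z(t),r))=0\text{ for $\mu$-a.e.\ }t\Big\},
\]
and put $\Dim_ZA=\sup\{\Dim_Z\mu:\mu\in\iP_c(A)\}$.
\end{definition}

This non-negative, deterministic quantity is always a lower bound.

\begin{theorem}\label{t:lb}
If $Z\colon\R^n\to\R^m$ is jointly measurable and $A\subset\R^n$, then $\Dim Z(A)\geq\Dim_ZA$ almost surely.
\end{theorem}

\begin{definition}\label{d:reg}
Given a Gaussian random field $X=(X_1,\dots,X_d)$ on $\R^n$, set
\[
\rho_i(t,s)=\big(\E(X_i(t)-X_i(s))^2\big)^{1/2}.
\]
The field is \emph{regular} on $A$ if $A$ is a countable union of sets $T$ with the following property: for each $N\in\N^+$ there is a finite $c=c(T,N)$ such that
\begin{equation}\label{eq:reg}
\rho_i(t,s)\leq c\log^{-N}(1/|t-s|)\quad\text{for all $i$ and all $t,s\in T$ with $0<|t-s|<1$.}
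\end{equation}
\end{definition}

For a map $h$ on $\R^n$ we set $h^*(t)=(t,h(t))$, so $h^*(A)$ is the graph of $h$ over $A$.

\begin{mt}[Balka]
Suppose that the coordinates of $X\colon\R^n\to\R^d$ are independent, centered Gaussian random fields with almost surely continuous paths, and that $X$ is regular on the analytic set $A\subset\R^n$. Then for every Borel map $f\colon\R^n\to\R^d$, and for both $Z=X+f$ and $Z=(X+f)^*$, we have
\[
\Dim Z(A)=\Dim_ZA\quad\text{almost surely.}
\]
\end{mt}

Gaussian variables of variance zero are allowed throughout. After discarding a null set all paths of $X$ are continuous, which makes $Z$ jointly measurable. Fractional Brownian motion and the Brownian sheet are the main examples.

\subsection{Related work}
Talagrand and Xiao~\cite{TX} discovered that the packing dimension of a fractional Brownian image of $A$ need not be determined by $\Dim A$. Xiao~\cite{X} expressed it through the packing dimension profiles of Falconer and Howroyd~\cite{FH}. Du, Miao, Wu and Xiao~\cite{DMWX} extended this to images under Gaussian fields with independent, identically distributed coordinates. Charmoy, Peres and Sousi~\cite{CPS} studied the Minkowski dimension of Brownian motion with a c\`adl\`ag drift.

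The theory of profiles rests on the fact that the balls in the local description of packing dimension can be replaced by a kernel with a heavy tail. The following is \cite[Corollary~3]{FH}.

\begin{theorem}[Falconer--Howroyd]\label{t:FH}
For a Borel probability measure $\nu$ on $\R^m$, the packing dimension $\Dim\nu$ is the supremum of those $\gamma$ for which
\[
\liminf_{r\to0+}r^{-\gamma}\int\min\{1,r^m|x-y|^{-m}\}\dd\nu(y)=0\quad\text{for $\nu$-a.e.\ }x.
\]
\end{theorem}

To prove the Main Theorem, Balka extended this result to a larger kernel of product form \cite[Theorem~2.8]{B}. The proof occupies \cite[Section~4]{B}. It first generalizes a growth estimate of Falconer and Mattila~\cite{FM} from balls to rectangles. It then applies integration by parts for multiple Riemann--Stieltjes integrals, and estimates the resulting integral separately on the two sides of a hyperbolic surface. We know of no other proof of the Main Theorem. Recent work on profiles of measures, such as that of Angelini~\cite{An}, still goes through growth estimates of Falconer--Mattila type.

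\subsection{Overview}
We keep the outline of \cite{B}: the probability that two points have close images is compared with a product kernel evaluated along one sample path. The proof is shortened in three places.
\begin{enumerate}[(1)]
\item We do not estimate the potential of a measure at a given point. We integrate it over all dyadic cubes of small mass and exchange the two integrals, which leaves a harmonic sum. This proves Theorem~\ref{t:key}, which replaces the whole of \cite[Section~4]{B}.
\item The graph of $X+f$ is the image of a degenerate Gaussian field with drift, so graphs need no separate kernel or argument.
\item The single inequality of Lemma~\ref{l:gauss} replaces the case analysis and the change of scale in \cite[Lemma~3.9]{B}.
\end{enumerate}

The exchange in (1) is the idea behind Schur's test. Its closest relative known to us is an argument of Falconer \cite[Lemma~2.3]{F}, who bounds covering numbers at a fixed scale by summing a radial potential over a separated set. Fubini's theorem and summation over dyadic scales also drive the growth estimate of \cite{FM}; here they are applied to the kernel directly.

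The remaining ingredients are not new. The lower bound is the Fatou argument of \cite{B}. Lemmas~\ref{l:light} and~\ref{l:chain} are versions of standard results that \cite{B} quotes from the literature. We prove them too, so the argument uses only basic measure theory and the elementary facts listed in Section~\ref{s:pr}.

\subsection{Organization}
Section~\ref{s:pr} fixes the notation, relates packing dimension to measures, and states Theorem~\ref{t:key}. The two halves of the Main Theorem are proved in Subsections~\ref{ss:lb} and~\ref{ss:ub}. Section~\ref{s:key} contains the proof of Theorem~\ref{t:key}.

\section{Preliminaries}\label{s:pr}

Distances in the target space $\R^m$ are measured in the maximum norm $\|\cdot\|$. Let $\iD_k$ be the partition of $\R^m$ into half-open dyadic cubes of side $2^{-k}$. We write $a\lesssim b$ if $a\leq Cb$, where $C$ depends neither on the scale nor on the points under consideration.

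A non-empty set is \emph{analytic} if some complete separable metric space can be mapped continuously onto it. Borel sets, including graphs of Borel maps, are analytic, and so are finite products and intersections of analytic sets; see \cite[Section~14]{Ke}.

\subsection{Packing dimension and light measures}
The \emph{upper Minkowski dimension} of a bounded, non-empty set $E\subset\R^m$ is
\[
\overline{\dim}_ME=\limsup_{k\to\infty}k^{-1}\log_2\#\{Q\in\iD_k:Q\cap E\neq\emptyset\}.
\]
It does not change if $E$ is replaced by its closure. The \emph{packing dimension} $\Dim E$ of an arbitrary set $E$ is the infimum of $\sup_l\overline{\dim}_ME_l$ over all countable covers of $E$ by bounded sets $E_l$. It is countably stable. If $\Dim E>\gamma$, then for infinitely many $k$ the set $E$ contains at least $2^{k\gamma}$ points with mutual distances greater than $2^{-k}$. Indeed, otherwise maximal sets of this kind would give $\overline{\dim}_ME\leq\gamma$.

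\begin{definition}
Let $\nu$ be a Borel probability measure on $\R^m$, let $\gamma>0$, and put
\[
L_k=\bigcup\{Q\in\iD_k:\nu(Q)\leq2^{-k\gamma}\}.
\]
We call $\nu$ \emph{$\gamma$-light} if $\nu$-almost every point lies in $L_k$ for infinitely many $k$.
\end{definition}

The next lemma is a dyadic form of the known description of packing dimension by measures; see \cite{T,HT,C}, and \cite[Lemma~4.2]{SX} for images of analytic sets. Its proof is the usual Cantor construction, as in \cite{H,JP}.

\begin{lemma}\label{l:light}
Let $h\colon\R^n\to\R^m$ be Borel, let $A\subset\R^n$, and let $\gamma>0$.
\begin{enumerate}[(i)]
\item If $\mu_h$ is $\gamma$-light for some $\mu\in\iP_c(A)$, then $\Dim h(A)\geq\gamma$.
\item If $A$ is analytic and $\Dim h(A)>\gamma$, then $\mu_h$ is $\gamma$-light for some $\mu\in\iP_c(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $E$ is compact and $\overline{\dim}_ME<\beta<\gamma$, then $\mu_h(E\cap L_k)\leq2^{k(\beta-\gamma)}$ for large $k$. Hence $\mu_h(E)=0$ by the Borel--Cantelli lemma. So countably many compact sets of upper Minkowski dimension less than $\gamma$ cannot cover $h(A)$.

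(ii) The graph of $h$ over $A$ is analytic. Thus there are a complete separable metric space $\Sigma$ and a continuous surjection $\pi\colon\Sigma\to A$ such that $\psi=h\circ\pi$ is continuous. Delete from $\Sigma$ all open sets $U$ with $\Dim\psi(U)\leq\gamma$. Their union is the union of countably many of them, so by countable stability the remaining closed set is non-empty, and each of its non-empty relatively open subsets $U$ satisfies $\Dim\psi(U)>\gamma$. From now on $\Sigma$ denotes this closed set.

Starting from $\iG_0=\{\Sigma\}$, we build finite families $\iG_j$ of non-empty open sets whose $\psi$-images are at positive distances from each other. Given $U\in\iG_j$, choose $k=k(U)>j$ so that $2^{-k}$ is less than all these distances, and $\psi(U)$ contains $\lceil2^{k\gamma}\rceil$ points with mutual distances greater than $2^{-k}$. Around one preimage in $U$ of each point take an open ball of radius at most $2^{-j}$ with closure in $U$. Take these balls so small that their $\psi$-images are still more than $2^{-k}$ apart. They are the \emph{children} of $U$, and $\iG_{j+1}$ consists of all children of members of $\iG_j$.

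Every branch $U_0\supset U_1\supset\cdots$ of this tree shrinks to a point, and these points form a compact set. Choose a branch by passing to a uniformly random child at each step. Let $\xi$ be its point, and let $\mu\in\iP_c(A)$ be the law of $\pi(\xi)$. Then $\mu_h$ is the law of $\psi(\xi)$.

Now fix a branch $(U_j)$ with point $x$, and let $k=k(U_j)$. The cube $Q\in\iD_k$ containing $\psi(x)$ meets the image of no member of $\iG_{j+1}$ other than $U_{j+1}$. So $\mu_h(Q)$ is at most the probability of visiting $U_{j+1}$, which is at most $2^{-k\gamma}$. As $k(U_j)\to\infty$, the measure $\mu_h$ is $\gamma$-light.
\end{proof}

For $x\in\R^m$ let
\[
J_k(x)=\prod_{i=1}^m\frac1{1+2^k|x_i|}.
\]
Up to constant factors this is the product kernel of \cite{B} at scale $2^{-k}$. The following theorem is the heart of the matter. It is proved in Section~\ref{s:key}.

\begin{theorem}\label{t:key}
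If $\nu$ is $\gamma$-light and $\beta<\gamma$, then
\[
\liminf_{k\to\infty}2^{k\beta}\int J_k(x-y)\dd\nu(y)=0\quad\text{for $\nu$-a.e.\ }x.
\]
\end{theorem}

\section{The proof of the Main Theorem}\label{s:main}

For a jointly measurable $Z$ put
\[
p_k(t,s)=\P\big(\|Z(t)-Z(s)\|\leq2^{-k}\big).
\]
The expectation in Definition~\ref{d:Z} is monotone in $r$, so we may use the maximum norm and the radii $2^{-k}$ there. Since $Z(t,\omega)-Z(s,\omega)$ is measurable in $(t,s,\omega)$, Tonelli's theorem gives
\begin{equation}\label{eq:dim}
\Dim_Z\mu=\sup\Big\{\gamma:\ \liminf_{k\to\infty}2^{k\gamma}\int p_k(t,s)\dd\mu(s)=0\text{ for $\mu$-a.e.\ }t\Big\}.
\end{equation}

\subsection{The lower bound}\label{ss:lb}

\begin{proof}[Proof of Theorem~\ref{t:lb}]
Let $0<\gamma<\Dim_ZA$ and choose $\mu\in\iP_c(A)$ with $\Dim_Z\mu>\gamma$. The quantity $V_k(t)=\mu\{s:\|Z(t)-Z(s)\|\leq2^{-k}\}$ is measurable in $(t,\omega)$. By Tonelli's theorem, Fatou's lemma and \eqref{eq:dim},
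\[
\E\int\liminf_{k\to\infty}2^{k\gamma}V_k(t)\dd\mu(t)\leq\int\liminf_{k\to\infty}\Big(2^{k\gamma}\int p_k(t,s)\dd\mu(s)\Big)\dd\mu(t)=0.
\]
The cube of $\iD_k$ containing $Z(t)$ has $\mu_Z$-measure at most $V_k(t)$. Hence, almost surely, $\mu_Z$ is $\gamma$-light, and $\Dim Z(A)\geq\gamma$ by Lemma~\ref{l:light}(i). Let $\gamma$ increase to $\Dim_ZA$ along a sequence.
\end{proof}

\subsection{The upper bound}\label{ss:ub}

Let $X$ be as in the Main Theorem. We need two facts about Gaussian variables. The first is a weak form of Dudley's modulus of continuity~\cite{D}, obtained by the standard chaining argument.

\begin{lemma}\label{l:chain}
Let $T\subset\R^n$ be compact and satisfy \eqref{eq:reg} for every $N$. Almost surely, for each $\eps>0$ and all sufficiently small $r>0$,
\begin{equation}\label{eq:mod}
|X_i(t)-X_i(s)|\leq r^{-\eps}(\rho_i(t,s)+r)\quad\text{for all $i$ and all }t,s\in T.
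\end{equation}
\end{lemma}

\begin{proof}
Fix $i$. For $j\geq1$ choose $T_j\subset T$ with $\#T_j\lesssim2^{jn}$ such that each $t\in T$ is within $2^{-j}$ of some $t_j\in T_j$. Since $\sum_j4^{jn}e^{-j^2/2}<\infty$, the Gaussian tail bound and the Borel--Cantelli lemma show that, almost surely, for all large $j$,
\[
|X_i(u)-X_i(v)|\leq j\rho_i(u,v)\quad\text{for all }u,v\in T_j\cup T_{j+1}.
\]
Given $\eps$, fix an integer $N\geq2+1/\eps$. By \eqref{eq:reg} we have $\rho_i(t,t_j)\lesssim j^{-N}$. So for large $j$ the continuity of $X_i$ gives
\[
|X_i(t)-X_i(t_j)|\leq\sum_{l\geq j}l\,\rho_i(t_l,t_{l+1})\lesssim j^{2-N}.
\]
Passing from $t$ to $s$ through $t_j$ and $s_j$, we obtain
\[
|X_i(t)-X_i(s)|\leq j\rho_i(t,s)+Cj^{2-N}
\]
with $C$ independent of $j,t,s$. Take $j=\lfloor r^{-\eps}\rfloor$. Then $j^{2-N}\lesssim r$, so the last term is at most $r^{1-\eps}$ for small $r$.
\end{proof}

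\begin{lemma}\label{l:gauss}
If $W$ is normal with mean $a$ and standard deviation $\sigma\geq0$, then
\[
(r+|a|+\sigma)\,\P(|W|\leq r)\leq4r\quad\text{for all }r>0.
\]
\end{lemma}

\begin{proof}
This is clear for $\sigma=0$. Otherwise, for $|x|\leq r$ and $z=(x-a)/\sigma$ we have
\[
r+|a|+\sigma\leq2r+\sigma(1+|z|).
\]
Multiply by the density $\varphi(z)/\sigma$ of $W$ at $x$, where $\varphi$ is the standard normal density, and integrate over $x\in[-r,r]$. As $(1+|z|)\varphi(z)\leq1$, each of the two terms on the right contributes at most $2r$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
By Theorem~\ref{t:lb} only the upper bound remains. We have $(X+f)^*=(\mathbf 0,X)+f^*$, where $f^*$ is Borel and the $\R^{n+d}$-valued field $(\mathbf 0,X)$ satisfies the same hypotheses as $X$. So it suffices to treat $Z=X+f$.

By Fatou's lemma $\rho_i$ is lower semicontinuous, so \eqref{eq:reg} passes from a set to its closure. Hence $A$ is covered by countably many compact sets $T$ to which Lemma~\ref{l:chain} applies. By countable stability it is enough to fix one such $T$ and an outcome $\omega$ satisfying the conclusion of that lemma, and to show that the Borel map $h=Z(\cdot,\omega)$ satisfies
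\begin{equation}\label{eq:goal}
\Dim h(A\cap T)\leq\Dim_ZA.
\end{equation}

Let $\eps>0$, let $r=2^{-k}$ be so small that \eqref{eq:mod} holds, and let $t,s\in T$. The random variable $Z_i(t)-Z_i(s)$ is normal with mean $a=f_i(t)-f_i(s)$ and standard deviation $\sigma=\rho_i(t,s)$. By \eqref{eq:mod}, its value at $\omega$ satisfies
\[
r+|h_i(t)-h_i(s)|\leq2r^{-\eps}(r+|a|+\sigma).
\]
Lemma~\ref{l:gauss} and the independence of the coordinates therefore give
\begin{equation}\label{eq:comp}
p_k(t,s)\leq\prod_{i=1}^d\frac{8r^{1-\eps}}{r+|h_i(t)-h_i(s)|}=8^d\,2^{kd\eps}J_k(h(t)-h(s)).
\end{equation}

Now let $0<\gamma<\Dim h(A\cap T)$. Lemma~\ref{l:light}(ii) provides $\mu\in\iP_c(A\cap T)$ such that $\mu_h$ is $\gamma$-light. Integrate \eqref{eq:comp} in $s$ and apply Theorem~\ref{t:key} with $\nu=\mu_h$ and $\beta=\gamma-\eps$. We get
\[
\liminf_{k\to\infty}2^{k(\gamma-(d+1)\eps)}\int p_k(t,s)\dd\mu(s)=0\quad\text{for $\mu$-a.e.\ }t.
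\]
Thus $\Dim_ZA\geq\Dim_Z\mu\geq\gamma-(d+1)\eps$ by \eqref{eq:dim}. The dependence of $\mu$ on $\omega$ does no harm, because $p_k$ is deterministic and $\Dim_ZA$ is a supremum over all of $\iP_c(A)$. As $\gamma$ and $\eps$ were arbitrary, \eqref{eq:goal} follows.
\end{proof}

\section{The proof of Theorem~\ref{t:key}}\label{s:key}

\begin{proof}[Proof of Theorem~\ref{t:key}]
It suffices to consider $x\in K=[-R,R)^m$ for a fixed $R\in\N^+$. Given $k\geq1$ and $y\in\R^m$, label the cubes of $\iD_k$ by $\Z^m$ in the natural way, with $y$ in the cube labelled $\mathbf 0$. If $x$ lies in the cube labelled $j$, then
\[
1+2^k|x_i-y_i|\geq\max\{1,|j_i|\}\quad\text{for all }i.
\]
For the cubes in $K$, each $j_i$ runs through $2^{k+1}R$ consecutive integers. Every cube of $L_k$ has mass at most $2^{-k\gamma}$, so uniformly in $y$,
\[
\int_{K\cap L_k}J_k(x-y)\dd\nu(x)\leq2^{-k\gamma}\Big(1+2\sum_{l=1}^{2^{k+1}R}\frac1l\Big)^m\lesssim k^m2^{-k\gamma}.
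\]
Integrate this in $y$, exchange the two integrals, and sum over $k$ with weights $2^{k\beta}$:
\[
\int_K\ \sum_{k:\,x\in L_k}\Big(2^{k\beta}\int J_k(x-y)\dd\nu(y)\Big)\dd\nu(x)\lesssim\sum_{k\geq1}k^m2^{k(\beta-\gamma)}<\infty.
\]
So for $\nu$-almost every $x\in K$ the inner series converges. Since $\nu$ is $\gamma$-light, for almost every $x$ it has infinitely many terms. These terms tend to zero, as required.
\end{proof}

\begin{remark}
Theorem~\ref{t:key} also gives the non-trivial inequality in Theorem~\ref{t:FH} and in \cite[Theorem~2.8]{B}. Indeed, at $r=2^{-k}$ the kernels of both results are at most $2^mJ_k$, where $m$ is the ambient dimension. Moreover, $\nu$ is $\gamma$-light whenever $0<\gamma<\Dim\nu$, by the local description of $\Dim\nu$ in \cite[Lemma~4.1]{HT}.
\end{remark}

\end{document}
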